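\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frakc}{\mathfrak{c}}
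\newcommand{\bfe}{\mathbf{e}}
\newcommand{\hus}[1]{\mathfrak{H}_{#1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\numberwithin{equation}{section}

\begin{document}
\title[The algebra of Siegel--Eisenstein series]{The graded algebra generated by Siegel--Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper, we show that for \(g\ge 12\) the Siegel--Eisenstein series of degree \(g\) fail to generate the Siegel modular forms in every sufficiently large even weight, so that they do not embed the Satake compactification.
We bound the deficiency from above and below by powers of the weight.
We also prove that, for large \(g\), the failure persists after adjoining the Klingen--Eisenstein series of all cusp forms of degree at most \((g-9)/2\).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

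Eisenstein series are the modular forms whose Fourier coefficients are best understood, and it is a basic problem to decide which modular forms can be built from them.
In degree one, every modular form of level one is a polynomial in Eisenstein series.

For arbitrary degree \(g\), the fundamental result is due to Siegel \cite{Siegel}, who showed that every modular function is a quotient of two isobaric polynomials in the Eisenstein series \(E_k\).
Igusa \cite{Igusa} proved that for \(g=2\) no denominators are needed: the Eisenstein series generate all modular forms of even weight.
For \(g=3\) this fails in weight \(12\), as a count of dimensions shows (cf.\ Tsuyumine \cite{Tsuyumine}).
Such a count only reflects the scarcity of Eisenstein series of small weight.
It leaves open the question whether Siegel's theorem holds without denominators in all \emph{large} weights.
In geometric terms, one asks whether the Eisenstein series embed the Satake compactification \(\calA_g^*\).
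As far as we know, this has not been decided for any \(g\ge3\).

The corresponding question for theta constants has been studied through the local ring at a cusp.
In particular, Oura and Salvati Manni \cite{OSM} obtained a negative answer for code polynomials in the second order theta constants.
The use of additively indecomposable Fourier indices for this purpose goes back at least to their work.

In this paper, we answer the question for Eisenstein series in the negative for all \(g\ge12\).
We show further that, for large \(g\), it does not help to adjoin Ikeda lifts, or the Klingen--Eisenstein series and Miyawaki lifts of cusp forms of degree up to about \(g/2\).
On the other hand, we prove that the polynomials in Eisenstein series account for a proportion \(1-O(k^{1-g})\) of the dimension in weight \(k\).

For the negative results, we construct derivations on the algebra of modular forms which vanish on all Eisenstein series.
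The Fourier--Jacobi coefficient of an indecomposable index satisfies the Leibniz rule, while the Fourier coefficients of \(E_k\) depend only on the genus of the index.
For Klingen--Eisenstein series, we apply the pullback formula of Garrett \cite{Garrett} and B\"ocherer \cite{Boecherer}.
As in \cite{Boecherer}, it shows that the dependence on the index within a genus is through a theta series, and we construct linear relations among the theta series that occur.
For the positive result, we combine Siegel's argument with a monodromy theorem of Andr\'e \cite{Andre}.

\medskip
The precise form of the main result (Theorem~\ref{thm:main}) is the following.

Let \(M_k\) be the space of Siegel modular forms of degree \(g\), level one and even weight \(k\).
Let \(R_k\subset M_k\) be the subspace of isobaric polynomials in the Eisenstein series.
Put \(N_g=g(g+1)/2\), so that \(\dim M_k\) has order of magnitude \(k^{N_g}\).
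If \(g\ge12\), then
\[
  k^{N_{g-11}}\ \ll\ \dim M_k/R_k\ \ll\ k^{N_g-g+1}
\]
for all sufficiently large even \(k\).
The upper bound holds for every \(g\ge2\).
The missing forms can be written down: for \(g\ge12\), none of the theta series of the even unimodular lattices \(D_{24}^+,D_{32}^+,D_{40}^+,\ldots\) is a polynomial in Eisenstein series.

Moreover, if \(g\) is sufficiently large, then the algebra generated by the Klingen--Eisenstein series of all cusp forms of degree at most \((g-9)/2\) misses part of \(M_k\) for every large even \(k\).

Our method does not decide the degrees \(3\le g\le 11\), nor whether the Eisenstein series separate all points of \(\calA_g^*\).

The contents of the sections are as follows.
Section~2 recalls the theta decomposition and the cone over \(\calA_g^*\).
Section~3 constructs the derivations.
Section~4 evaluates them on Klingen--Eisenstein series by the pullback formula.
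Section~5 bounds the zero set of the conductor.
Section~6 proves the main theorem, and Section~7 gives explicit examples.

\subsection*{Notation}
We put \(\bfe(z)=\exp(2\pi\sqrt{-1}z)\) and \(N[u]={}^tuNu\).
All weights are even.
Implied constants do not depend on the weight \(k\).

By a lattice we mean a free \(\bbZ\)-module \(L\) of finite rank with a positive definite quadratic form \(Q:L\to\bbZ\).
We write \((x,y)=Q(x+y)-Q(x)-Q(y)\), so all lattices are even, and we denote the dual lattice by \(L^*\).
A root is a vector with \(Q(x)=1\).
For \(x=(x_1,\ldots,x_b)\in(L\otimes\bbQ)^b\), we put \(Q(x)=\frac12((x_i,x_j))_{i,j}\).
The rank of a unimodular lattice is divisible by \(8\), and \(L\otimes\bbZ_p\) is then a sum of hyperbolic planes for every prime \(p\).

\section{Siegel modular forms}\label{sec:siegel}

\subsection{As analytic functions on the Siegel upper half space}
Let \(\hus{g}\) be the Siegel upper half space of degree \(g\ge2\), and put \(\Gamma_g=\Sp_{2g}(\bbZ)\).
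We regard \(\hus{0}\) as a point.
Let \(M=\bigoplus_k M_k\) be the graded algebra of modular forms of even weight for \(\Gamma_g\), and let \(\Phi\) be the Siegel operator.
A form \(F\in M_k\) has a Fourier expansion
\[
  F(Z)=\sum_{T\ge0}a(F,T)\,\bfe(\tr(TZ))
\]
over half-integral matrices, and \(a(F,T)\) depends only on the \(\GL_g(\bbZ)\)-class of \(T\).
For a unimodular lattice \(L\) of rank \(n\), the theta series
\(\theta^{(g)}_L(Z)=\sum_{x\in L^g}\bfe(\tr(Q(x)Z))\)
belongs to \(M_{n/2}\).

For \(k>g+1\), the Siegel--Eisenstein series is the normally convergent sum
\[
  E_k(Z)=E_k^{(g)}(Z)=\sum_{(C,D)}\det(CZ+D)^{-k}
\]
over coprime symmetric pairs modulo \(\GL_g(\bbZ)\).
We have \(\Phi E_k^{(g)}=E_k^{(g-1)}\) and \(E_k^{(0)}=1\).
We denote by \(R=\bigoplus_kR_k\) the subalgebra of \(M\) generated by these series.

\begin{definition}
  We say that a modular form \(F\) of degree \(g\) is \emph{genus-invariant} if \(a(F,T)=a(F,T')\) whenever \(T,T'\ge0\) are \(\GL_g(\bbZ_p)\)-equivalent for every prime \(p\).
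\end{definition}

By Siegel's formula \cite{Siegel}, for \(T>0\) the coefficient \(a(E_k,T)\) is a constant multiple of
\(\det(T)^{k-(g+1)/2}\prod_pb_p(T,k)\),
where the Siegel series \(b_p(T,k)\) depends only on the \(\GL_g(\bbZ_p)\)-class of \(T\).
The singular coefficients are coefficients in lower degree.
Hence \(E_k\) is genus-invariant.

Let \(L\) be a lattice of rank \(n\le g\), let \(S\) be the half-integral matrix of \(Q\) in some basis, and put \(b=g-n\).
For \(x\in(L^*)^b\) and a rational symmetric matrix \(N\) of size \(b\), let \(T(N,x)\) be the matrix of the quadratic form
\[
  (u,y)\longmapsto N[u]+Q(u_1x_1+\cdots+u_bx_b+y)
  \qquad\text{on }\bbZ^b\oplus L.
\]
Every half-integral \(T\ge0\) with lower right block \(S\) is uniquely of this form, with \(N\ge0\) and \(N+Q(x)\) half-integral.
The class of \(T(N,x)\) depends only on \(N\) and the image \(\mu\) of \(x\) in \((L^*/L)^b\).
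We may therefore define a holomorphic function on \(\hus{b}\) by
\[
  h_{L,\mu}(F)(\tau)=\sum_N a(F,T(N,x))\,\bfe(\tr(N\tau)).
\]
Write \(Z=\left(\begin{smallmatrix}\tau&z\\{}^tz&\tau'\end{smallmatrix}\right)\) with \(\tau'\in\hus{n}\), and view the rows \(z_i\) of \(z\) as elements of \(L\otimes\bbC\).
The coefficient of \(\bfe(\tr(S\tau'))\) in \(F\) is then
\begin{equation}\label{eq:theta}
  \sum_\mu h_{L,\mu}(F)(\tau)\,\vartheta_{L,\mu}(\tau,z),
  \qquad
  \vartheta_{L,\mu}(\tau,z)=\sum_{x\in\mu}\bfe\Bigl(\tr(Q(x)\tau)+\sum_i(x_i,z_i)\Bigr).
\end{equation}
When \(L\) is unimodular, we omit \(\mu\).

\begin{lemma}\label{lem:genus}
  Let \(L,L'\) be lattices of rank \(n\), and let \(\mu\in(L^*/L)^b\) and \(\mu'\in(L'^*/L')^b\).
  Assume that for every \(p\) there is an isometry \(\sigma_p:L\otimes\bbZ_p\to L'\otimes\bbZ_p\) which sends the \(p\)-component of \(\mu\) to that of \(\mu'\).
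  Then \(h_{L,\mu}(F)=h_{L',\mu'}(F)\) for every genus-invariant \(F\).
\end{lemma}
\begin{proof}
  Let \(x\) and \(x'\) represent \(\mu\) and \(\mu'\).
  The map
  \[
    (u,y)\longmapsto\Bigl(u,\ \sigma_py+\sum_iu_i(\sigma_px_i-x_i')\Bigr)
  \]
  is a \(\bbZ_p\)-equivalence between \(T(N,x)\) and \(T(N,x')\).
  Hence one of these matrices is half-integral if and only if the other is, and in that case they have the same Fourier coefficient.
\end{proof}

\subsection{As functions on the cone over the Satake compactification}\label{subsec:cone}
We use the following standard facts (see \cite{BB,Freitag}).
The algebra \(M\) is a finitely generated normal domain, and
\[
  \Proj M=\calA_g^*=\calA_g\sqcup\calA_{g-1}\sqcup\cdots\sqcup\calA_0,
  \qquad \calA_j=\Gamma_j\backslash\hus{j},\qquad \dim\calA_j=N_j.
\]
The closed points of \(\Spec M\) other than the vertex are the homomorphisms
\[
  [Z,t]:\ F\longmapsto t^k\,(\Phi^{g-j}F)(Z)\qquad(F\in M_k),
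\]
where \(0\le j\le g\), \(Z\in\hus{j}\) and \(t\in\bbC^\times\).
As an analytic space, the open subset with \(j=g\) is the quotient of \(\hus{g}\times\bbC^\times\) by the properly discontinuous group of transformations
\begin{equation}\label{eq:action}
  (Z,t)\longmapsto\bigl(\gamma Z,\ \pm t\det(CZ+D)^{-1}\bigr),
  \qquad\gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Gamma_g.
\end{equation}
Indeed, in level \(3\) the modular forms are the section ring of an ample line bundle on the Satake compactification, and one passes to invariants under a finite group.

\section{Derivations on Siegel modular forms}\label{sec:derivations}

\begin{definition}
  Let \(1\le n\le g\).
  A \emph{derivation of corank \(n\)} is a linear map \(\delta\) from \(M\) to the holomorphic functions on \(\hus{g-n}\) such that
  \[
    \delta(FG)=\Phi^nF\cdot\delta(G)+\delta(F)\cdot\Phi^nG.
  \]
\end{definition}

The kernel of a derivation is a subalgebra of \(M\).

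\begin{definition}
  We say that a lattice \((L,Q)\) is \emph{additively indecomposable} if \(Q\) is not the sum of two non-zero positive semi-definite quadratic forms \(L\to\bbZ\).
\end{definition}

\begin{lemma}\label{lem:leibniz}
  If \(L\) is additively indecomposable of rank \(n\), then each \(h_{L,\mu}\) is a derivation of corank \(n\).
\end{lemma}
\begin{proof}
  Suppose that \(T(N,x)=T_1+T_2\) with half-integral \(T_i\ge0\).
  One of the two summands, say \(T_2\), has lower right block \(0\).
  Since it is semi-definite, we have \(T_2=\diag(N_2,0)\), and then \(T_1=T(N-N_2,x)\).
  The assertion follows by multiplying Fourier expansions.
\end{proof}

\subsection{The case of the root lattice \texorpdfstring{\(A_{11}\)}{A11}}
Assume that \(g\ge12\), and let
\[
  A_{11}=\{y\in\bbZ^{12}\mid y_1+\cdots+y_{12}=0\},\qquad Q(y)=\tfrac12\sum_i y_i^2.
\]
The dual lattice is the orthogonal projection of \(\bbZ^{12}\).
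Sending the projection of \(v\) to \(\sum_i v_i\) identifies \(A_{11}^*/A_{11}\) with \(\bbZ/12\bbZ\).
Let \(\lambda_i\) be the projection of \(e_1+\cdots+e_i\), so that \(Q(\lambda_i)=i(12-i)/24\).
Let \(\mu_i\) be the class of \((\lambda_i,0,\ldots,0)\in(A_{11}^*)^{g-11}\).
We put
\[
  \delta_0=h_{A_{11},\mu_1}-h_{A_{11},\mu_5}.
\]
For \(8\mid l\), let \(D_l^+\) be the unimodular lattice generated by \((\frac12,\ldots,\frac12)\) and the vectors of \(\bbZ^l\) with even coordinate sum.

\begin{proposition}\label{prop:A11}
  The map \(\delta_0\) is a derivation of corank \(11\) which vanishes on every genus-invariant form.
  If \(l\ge24\), then \(\delta_0(\theta^{(g)}_{D_l^+})\neq0\).
\end{proposition}
\begin{proof}
  Suppose that \(Q=Q_1+Q_2\) on \(A_{11}\), with \(Q_i\) integral and semi-definite.
  Each root lies in the radical of exactly one \(Q_i\).
  A root in the radical of \(Q_1\) is orthogonal to a root in the radical of \(Q_2\).
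  Since the root system is irreducible, all roots lie in the same radical, and so one \(Q_i\) is zero.
  By Lemma~\ref{lem:leibniz}, \(\delta_0\) is a derivation.

  We have \(5\equiv1\pmod4\) and \(5\equiv-1\pmod3\).
  Hence Lemma~\ref{lem:genus}, with \(\sigma_3=-1\) and \(\sigma_p=1\) for \(p\ne3\), shows that \(\delta_0\) vanishes on genus-invariant forms.

  Put \(N=\diag(13/24,0,\ldots,0)\).
  The \(N\)-th coefficient of \(h_{A_{11},\mu_i}(\theta^{(g)}_{D_l^+})\) is the number of pairs \((\iota,v)\) with the following properties:
  \(\iota:A_{11}\to D_l^+\) is an isometric embedding,
  \(v\in D_l^+\) projects to \(\iota(\lambda_i)\),
  and \(Q(v)=13/24+Q(\lambda_i)\).
  For \(i=1\), the standard embedding and \(v=e_1-e_{13}\) form such a pair.

  For \(i=5\), we have \(Q(v)=2\).
  The vectors of \(D_l^+\setminus\bbZ^l\) satisfy \(Q\ge l/8\ge3\), so \(v\) and \(\iota(A_{11})\) lie in \(\bbZ^l\).
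  After a signed permutation of the coordinates, \(\iota(A_{11})\) is the standard copy of \(A_{11}\).
  Every isometry of \(A_{11}\) acts on \(\bbZ/12\bbZ\) by \(\pm1\), and hence \(v_1+\cdots+v_{12}\equiv\pm5\pmod{12}\).
  This is impossible, since \(|v_1+\cdots+v_{12}|\le\sum_i v_i^2=4\).
  Thus the \(N\)-th coefficient of \(\delta_0(\theta^{(g)}_{D_l^+})\) is positive.
\end{proof}

\subsection{The case of unimodular lattices}
For \(8\mid n\), let \(I_n\) be a set of representatives of the isometry classes of unimodular lattices of rank \(n\) which are not the orthogonal sum of two non-zero lattices.

\begin{lemma}\label{lem:unimodular}
  Every \(L\in I_n\) is additively indecomposable.
\end{lemma}
\begin{proof}
  This is well known, and we recall the argument.
  Let \(Q=Q_1+Q_2\), and let \(L_i\) be the quotient of \(L\) by the radical of \(Q_i\), with the form \(Q_i\).
  The diagonal map \(L\to L_1\perp L_2\) is an isometric embedding.
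  Its image is unimodular, and hence is an orthogonal summand.
  The decomposition of a lattice into orthogonally indecomposable sublattices is unique \cite{Kneser}.
  Therefore the image lies in \(L_1\) or in \(L_2\), and one \(Q_i\) is zero.
\end{proof}

We need a linear relation among theta series in which only these lattices occur.

\begin{proposition}\label{prop:relation}
  There is a constant \(n_1\) such that, for every \(n\ge n_1\) divisible by \(8\), the theta series \(\theta_L^{(n/2-1)}\) \((L\in I_n)\) are linearly dependent.
\end{proposition}
\begin{proof}
  Put \(m=n/2\).
  Let \((\Lambda,Q)\) be the orthogonal sum of \(n/8\) copies of the root lattice of type \(E_8\).
  We first show that, for large \(n\), there are totally singular subspaces \(U_p\subset\Lambda/p\Lambda\) of dimension \(m\), for \(p=2,3\), with the following properties:
  \begin{enumerate}
    \item[(a)] If \(x\in\Lambda\) satisfies \(Q(x)\le144\) and reduces into \(U_p\), then \(x\in p\Lambda\).
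    \item[(b)] Let \(1\le s\le m/2\), and let \(V\subset\Lambda\otimes\bbQ\) be a subspace of dimension \(2s\) spanned by vectors of \(\Lambda\) with \(Q\le4\).
          Then the image \(\overline V\) of \(\Lambda\cap V\) in \(\Lambda/3\Lambda\) satisfies \(\dim(U_3\cap\overline V)<s\).
  \end{enumerate}
  Choose \(U_p\) uniformly at random.
  A split quadratic space of dimension \(2m\) over \(\bbF_p\) has \(\prod_{i=0}^{m-1}(p^i+1)\) maximal totally singular subspaces.
  Hence a given subspace of dimension \(s\) lies in \(U_p\) with probability at most
  \[
    \prod_{i=m-s}^{m-1}(p^i+1)^{-1}\le p^{-s(2m-s-1)/2}.
  \]
  Let \(A\) be the number of \(x\in\Lambda\) with \(Q(x)\le144\).
  Such a vector has at most \(144\) non-zero components, so \(A=O(n^{144})\).
  Property (a) fails with probability at most \(Ap^{1-m}\).
  In (b), there are at most \(A^{2s}\) spaces \(V\), and each \(\overline V\) has at most \(2\cdot3^{s^2}\) subspaces of dimension \(s\).
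  Thus (b) fails with probability at most
  \[
    \sum_{1\le s\le m/2}2A^{2s}\,3^{-s(2m-3s-1)/2}
    \le2\sum_{s\ge1}\bigl(A^2\,3^{-(m-2)/4}\bigr)^s.
  \]
  All these bounds tend to \(0\), so the \(U_p\) exist.

  Let \(K\) be the set of \(x\in\Lambda\) which reduce into \(U_2\) and into \(U_3\).
  Then \(6\Lambda\subset K\), and \((K,Q/6)\) is a unimodular lattice.
  For a maximal totally singular subspace \(X\) of \((K/2K,Q/6)\), let \(K_X\subset K\) be its inverse image, with the form \(Q/12\).
  This is again a unimodular lattice.
  The subspaces \(X\) fall into two families, to which we assign the signs \(\epsilon(X)=\pm1\).
  A subspace of dimension less than \(m\) lies in equally many members of each family.
  Applying this to the span modulo \(2K\) of each element of \(K^{m-1}\), we obtain
  \begin{equation}\label{eq:alternating}
    \sum_X\epsilon(X)\,\theta^{(m-1)}_{K_X}=0.
  \end{equation}

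  We show that this relation is not trivial.
  The subspace \(X_0=(2K+6\Lambda)/2K\) is totally singular of dimension \(m\).
  By (a), the vectors of \(K\) with \(Q=36\) are the vectors \(6\alpha\), where \(\alpha\) is a root of \(\Lambda\).
  Since the roots generate \(\Lambda\), the lattice \(K_X\) contains all of these vectors only for \(X=X_0\).
  Hence \(K_{X_0}\) is not isometric to any other \(K_X\), and its class occurs in \eqref{eq:alternating} with coefficient \(\pm1\).

  It remains to show that no \(K_X\) has a proper orthogonal summand.
  Otherwise there is a summand of rank \(2s\) with \(1\le s\le m/2\).
  Let \(V\) be its rational span, and let \(\pi\) be the orthogonal projection onto \(V\).
  For a root \(\alpha\), we have \(12\alpha\in2K\subset K_X\).
  So \(\pi(12\alpha)\) is a vector of \(K_X\) with \(Q\le144\), and by (a) it lies in \(6\Lambda\).
  Thus \(\pi(2\alpha)\) is a vector of \(\Lambda\) with \(Q\le4\).
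  These vectors span \(V\), and it also follows that \(\pi\) preserves \(\Lambda\otimes\bbZ_3\).
  Since \(\pi\) preserves \(K_X\otimes\bbZ_3=K\otimes\bbZ_3\) as well, we obtain
  \[
    \Lambda/3\Lambda=\overline V\perp\overline V^\perp,
    \qquad
    U_3=(U_3\cap\overline V)\oplus(U_3\cap\overline V^\perp).
  \]
  The last two summands are totally singular, so their dimensions are at most \(s\) and \(m-s\).
  Hence \(\dim(U_3\cap\overline V)=s\), which contradicts (b).
\end{proof}

\section{Pullback formula}\label{sec:pullback}

Let \(G\) be a modular form of degree \(g+j\) and weight \(k\).
For \(W\in\hus{j}\), the pullback
\[
  G_W(Z)=G\begin{pmatrix}W&0\\0&Z\end{pmatrix}\qquad(Z\in\hus{g})
\]
belongs to \(M_k\).

\begin{definition}
  For \(0\le r<g\), we denote by \(\calG^{(r)}=\bigoplus_k\calG^{(r)}_k\) the subalgebra of \(M\) generated by the forms \(G_W\), where \(0\le j\le r\), \(W\in\hus{j}\), and \(G\) is genus-invariant of degree \(g+j\).
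\end{definition}

Thus \(\calG^{(0)}\) is generated by the genus-invariant forms, and \(R\subset\calG^{(0)}\subset\calG^{(r)}\).

For a cusp form \(f\) of degree \(j<g\) and weight \(k>g+j+1\), we denote by \([f]^g\in M_k\) its Klingen--Eisenstein series (see \cite{Klingen}).

\begin{theorem}[Garrett \cite{Garrett}, B\"ocherer \cite{Boecherer}]\label{thm:pullback}
  Let \(1\le j<g\) and \(k>g+j+1\), and let \(f\) be a cuspidal Hecke eigenform of degree \(j\) and weight \(k\).
  Then
  \begin{multline*}
    \int_{\Gamma_j\backslash\hus{j}}
    E_k^{(g+j)}\begin{pmatrix}-\overline W&0\\0&Z\end{pmatrix}
    f(W)\det(\mathrm{Im}\,W)^{k-j-1}\,dW\\
    =c\,\frac{L(k-j,f,\mathrm{St})}{\zeta(k)\prod_{i=1}^j\zeta(2k-2i)}\,[f]^g(Z),
  \end{multline*}
  where \(c\) is a non-zero constant and \(L(s,f,\mathrm{St})\) is the standard \(L\)-function.
\end{theorem}

\begin{corollary}\label{cor:klingen}
  The algebra \(\calG^{(r)}\) contains \([f]^g\) for every cusp form \(f\) of degree \(j\le r\) and weight \(k>g+j+1\).
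\end{corollary}
\begin{proof}
  We may assume that \(j\ge1\) and that \(f\) is an eigenform.
  The Euler product of \(L(s,f,\mathrm{St})\) converges absolutely for \(\mathrm{Re}(s)>j+1\), so \(L(k-j,f,\mathrm{St})\neq0\).
  The integrand in Theorem~\ref{thm:pullback} takes values in the finite-dimensional space \(\calG^{(r)}_k\), and hence so does the integral.
\end{proof}

\begin{remark}\label{rem:lifts}
  The Fourier coefficients of an Ikeda lift \cite{Ikeda1} are expressed through the determinant and the Siegel series of the index, so these lifts are genus-invariant.
  Miyawaki lifts \cite{Ikeda2} are defined by integrating their pullbacks against cusp forms.
  Hence \(\calG^{(r)}\) also contains the Ikeda lifts of degree \(g\) and the Miyawaki lifts of cusp forms of degree at most \(r\).
\end{remark}

\begin{proposition}\label{prop:klingen}
  Let \(n\le g\) and \(r<g\).
  Suppose that \(\sum_{L\in I_n}c_L\theta_L^{(r)}=0\) with complex numbers \(c_L\), not all zero.
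  Then \(\delta=\sum_Lc_Lh_L\) is a non-zero derivation of corank \(n\) which vanishes on \(\calG^{(r)}\).
  More precisely, \(\delta(\theta^{(g)}_L)\ne0\) whenever \(c_L\neq0\).
\end{proposition}
\begin{proof}
  By Lemmas~\ref{lem:leibniz} and~\ref{lem:unimodular}, \(\delta\) is a derivation.
  The constant term of \(h_{L'}(\theta_L^{(g)})\) is the number of isometries \(L'\to L\).
  Hence the constant term of \(\delta(\theta^{(g)}_L)\) is \(c_L\cdot\#\mathrm{O}(L)\).

  Let \(G\) be genus-invariant of degree \(g+j\), with \(j\le r\).
  By Lemma~\ref{lem:genus} in degree \(g+j\), the function \(h=h_L(G)\) on \(\hus{g+j-n}\) does not depend on \(L\in I_n\).
  We have
  \[
    \vartheta_L\left(\begin{pmatrix}W&0\\0&\tau\end{pmatrix},\begin{pmatrix}0\\z\end{pmatrix}\right)
    =\theta_L^{(j)}(W)\,\vartheta_L(\tau,z).
  \]
  Restricting the expansion \eqref{eq:theta} of \(G\), we therefore obtain
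  \[
    h_L(G_W)(\tau)=\theta^{(j)}_L(W)\,h\begin{pmatrix}W&0\\0&\tau\end{pmatrix}.
  \]
  Applying \(\Phi^{r-j}\) to the given relation, we have \(\sum_Lc_L\theta_L^{(j)}=0\).
  Hence \(\delta(G_W)=0\), and \(\delta\) vanishes on the algebra generated by these forms.
\end{proof}

\section{The conductor of the algebra of Eisenstein series}\label{sec:conductor}

In this section, \(g\ge2\) is arbitrary.
We study the conductor
\[
  \frakc=\{F\in M\mid FM\subset R\},
\]
which is a homogeneous ideal of both \(R\) and \(M\).
Let \(B\subset\calA_g^*\) be its zero set.
The starting point is Siegel's observation that the terms of the Eisenstein series can be recovered from their sums.

\begin{lemma}\label{lem:power}
  Let \(k_0\) be a positive even integer.
  Let \(a_i\in\bbC^\times\) and \(c_i\in\bbC\) satisfy \(\sum_i(1+|c_i|)|a_i|^{k_0}<\infty\).
  If \(\sum_ic_ia_i^k=0\) for all even \(k\ge k_0\), then \(\sum_{a_i^2=\alpha}c_i=0\) for every \(\alpha\in\bbC^\times\).
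\end{lemma}
\begin{proof}
  The function \(\sum_ic_ia_i^{k_0}(1-a_i^2s)^{-1}\) is meromorphic on \(\bbC\), and its Taylor series at \(s=0\) vanishes.
  Hence its residue at \(s=\alpha^{-1}\) is zero.
\end{proof}

The next statement is classical.

\begin{proposition}\label{prop:finite}
  The algebra \(R\) is finitely generated, and \(M\) is a finite \(R\)-module.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:power} with all \(c_i=1\), the \(E_k\) have no common zero on \(\calA_g^*\).
  Hence finitely many of them have no common zero.
  Then \(M\) is a finite module over the subalgebra which these generate, and so is its submodule \(R\).
\end{proof}

We let \(\GSp_{2g}\) act from the right on row vectors.
To a coprime symmetric pair \((C,D)\) we attach the exterior product \(w\in\bigwedge^g\bbZ^{2g}\) of its rows.
Let \(\calP_g\) be the set of these vectors, that is, the set of primitive Pl\"ucker vectors of rational Lagrangian subspaces.
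Its \(\bbQ\)-span \(\calW_g\) is an absolutely irreducible representation of \(\Sp_{2g}\).
The dimensions \(\dim\calW_j=\binom{2j}{j}-\binom{2j}{j-2}=1,2,5,14,\ldots\) are strictly increasing in \(j\ge0\).

For a complex symmetric matrix \(Z\), let \(\omega_Z:\calW_g\to\bbC\) be the linear form with \(\omega_Z(w)=\det(CZ+D)\) on \(\calP_g\).
The values \(Z[u]\), for primitive \(u\in\bbZ^g\), occur among the \(\omega_Z(w)\).
Hence the entries of \(Z\) are fixed linear combinations of the \(\omega_Z(w)\).
For \(Z\in\hus{g}\) and \(\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\GSp_{2g}(\bbZ)\), we have
\begin{equation}\label{eq:omega}
  E_k(Z)=\sum_{w\in\calP_g/\pm1}\omega_Z(w)^{-k},
  \qquad
  \omega_Z(w\gamma)=\det(CZ+D)\,\omega_{\gamma Z}(w).
\end{equation}

\begin{definition}
  We say that \(Z\in\hus{g}\) is \emph{general} if \(\omega_Z\) is injective on the rational vector space \(\calW_g\).
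\end{definition}

\begin{proposition}\label{prop:general}
  If \(Z\) is general, then its image in \(\calA_g\) does not belong to \(B\).
\end{proposition}
\begin{proof}
  We consider the finite morphism \(\Spec M\to\Spec R\) at the point \([Z,1]\).

  We first show that this point is alone in its fiber.
  The vertex is not in the fiber.
  Suppose that \([Z',t]\), with \(Z'\in\hus{j}\), gives the same value as \([Z,1]\) to every \(E_k\).
  By Lemma~\ref{lem:power},
  \[
    \omega_Z(\calP_g)=t^{-1}\omega_{Z'}(\calP_j).
  \]
  Comparing the dimensions of the \(\bbQ\)-spans, we see that \(j=g\) and that \(Z'\) is general.
  Hence there is \(\psi\in\GL(\calW_g)\) with
  \[
    \psi(\calP_g)=\calP_g,\qquad \omega_Z\circ\psi=t^{-1}\omega_{Z'}.
  \]
  The image of \(\calP_g\) is Zariski dense in the Lagrangian Grassmannian, so \(\psi\) induces an automorphism of this variety defined over \(\bbQ\).
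  Its automorphism group is \(\mathrm{PGSp}_{2g}\) \cite{Demazure}.
  Since the variety is irreducible and spans the ambient projective space, we obtain \(\psi(w)=c\,w\gamma\) with \(c\in\bbQ^\times\) and \(\gamma\in\GSp_{2g}(\bbQ)\).

  By the elementary divisor theorem, we may write
  \[
    \gamma=\gamma_1\diag(a_1,\ldots,a_g,\nu/a_1,\ldots,\nu/a_g)\,\gamma_2,
  \]
  with \(\gamma_1,\gamma_2\in\GSp_{2g}(\bbZ)\) and \(a_i,\nu>0\).
  The diagonal matrix, multiplied by \(c\), preserves \(\calP_g\).
  It therefore acts by \(\pm1\) on the Pl\"ucker vector of each of the \(2^g\) coordinate Lagrangian subspaces.
  This gives \(a_i^2=\nu\) for all \(i\).
  So we may assume that \(\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\GSp_{2g}(\bbZ)\) and \(c=\pm1\).
  By \eqref{eq:omega}, we have \(t^{-1}\omega_{Z'}=\pm\det(CZ+D)\,\omega_{\gamma Z}\).
  Evaluating at the pair \((0,1_g)\), we get \(t=\pm\det(CZ+D)^{-1}\), and then \(Z'=\gamma Z\).
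  As both \(Z\) and \(Z'\) lie in \(\hus{g}\), the similitude factor of \(\gamma\) is \(1\).
  Thus \([Z',t]=[Z,1]\).

  Next we show that the morphism is unramified at \([Z,1]\).
  If a transformation \eqref{eq:action} fixes \((Z,1)\), then \(\gamma\) acts on \(\calW_g\) by \(\pm1\), by \eqref{eq:omega} and the injectivity of \(\omega_Z\).
  Hence \(\gamma=\pm1_{2g}\), and the transformation is the identity.
  So \(\hus{g}\times\bbC^\times\) is a local chart for \(\Spec M\) at this point.
  Let \(\xi\) be a tangent vector at \((Z,1)\) which annihilates all the functions \(t^kE_k\).
  Put \(a_w=t/\omega_Z(w)\).
  Then
  \[
    \sum_{w\in\calP_g/\pm1}\frac{\xi(a_w)}{a_w}\,a_w^k=0\qquad(k>g+1).
  \]
  The convergence condition of Lemma~\ref{lem:power} holds by normal convergence and Cauchy's estimate.
  The numbers \(a_w^2\) are distinct, since \(Z\) is general.
  Hence \(\xi(a_w)=0\) for all \(w\).
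  The pair \((0,1_g)\) gives \(\xi(t)=0\).
  Then \(\xi\) annihilates every \(\omega_Z(w)\), hence every entry of \(Z\), and so \(\xi=0\).

  Let \(\mathfrak m\subset R\) be the maximal ideal below \([Z,1]\).
  We have shown that \(M/\mathfrak mM\) is a local Artin ring with zero tangent space, so it equals \(\bbC\).
  By Nakayama's lemma, the finite \(R\)-module \(M/R\) vanishes at \(\mathfrak m\).
  Hence its annihilator \(\frakc\) is not contained in \(\mathfrak m\).
\end{proof}

The non-general points form a countable union of analytic hypersurfaces.
To see that an \emph{algebraic} subset of this union is much smaller, we use the following lemma.

\begin{lemma}\label{lem:triple}
  Let \(J\) be a complex subspace of the space \(\Sym_g(\bbC)\) of symmetric matrices which is closed under
  \(\{x,y,z\}=x\overline yz+z\overline yx\).
  If the codimension of \(J\) is at most \(g-2\), then \(J=\Sym_g(\bbC)\).
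\end{lemma}
\begin{proof}
  The condition \(u\,{}^tu\in J\) consists of at most \(g-2\) homogeneous equations in \(u\in\bbC^g\), so it has a non-zero solution.
  Let \(U\ne0\) be maximal among the subspaces of \(\bbC^g\) with \(\Sym^2U\subset J\).
  The maps \(x\mapsto\kappa x\,{}^t\kappa\), for unitary \(\kappa\), preserve the triple product.
  So we may assume that \(U\) is spanned by \(e_1,\ldots,e_a\).

  Suppose that \(a<g\).
  Since \(a(g-a)\ge g-1\), the space \(J\) contains a matrix
  \(x(\beta)=\left(\begin{smallmatrix}0&\beta\\{}^t\beta&0\end{smallmatrix}\right)\)
  with \(\beta\neq0\) of size \(a\times(g-a)\).
  For \(y,z\in\Sym^2U\), we have \(\{z,y,x(\beta)\}=x(z\overline y\beta)\), and the products \(z\overline y\) span all \(a\times a\) matrices.
  Let \(v\) be a non-zero row of \(\beta\), viewed as a vector in the span of \(e_{a+1},\ldots,e_g\).
  It follows that \(x_i=e_i{}^tv+v\,{}^te_i\in J\) for \(1\le i\le a\).
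  Moreover, \(\{x_1,e_1{}^te_1,x_1\}=2v\,{}^tv\in J\).
  Hence \(\Sym^2(U+\bbC v)\subset J\), contrary to maximality.
\end{proof}

\begin{theorem}\label{thm:conductor}
  The set \(B\) has codimension at least \(g-1\) in \(\calA_g^*\).
\end{theorem}
\begin{proof}
  The boundary of \(\calA_g^*\) has codimension \(g\).
  Suppose that \(B\cap\calA_g\) has an irreducible component of codimension at most \(g-2\).
  Let \(Y\) be the smooth locus of an irreducible component of its inverse image in \(\Gamma_g(3)\backslash\hus{g}\).
  Let \(\widetilde Y\subset\hus{g}\) be a connected component of the inverse image of \(Y\).
  Its stabilizer \(\Delta\subset\Gamma_g(3)\) is the monodromy group of the abelian scheme over \(Y\).

  We claim that \(\Delta\) is Zariski dense in \(\Sp_{2g}\).
  Let \(H\subset\GSp_{2g}\) be the generic Mumford--Tate group on \(\widetilde Y\).
  Then \(\widetilde Y\) lies in one orbit of the identity component of \(H(\bbR)\).
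  At a point of \(\widetilde Y\), the holomorphic tangent space of this orbit is the \((-1,1)\)-component \(J\) of \(\mathrm{Lie}(H)_\bbC\).
  We identify the \((-1,1)\)-component of \(\mathfrak{sp}_{2g}(\bbC)\) with \(\Sym_g(\bbC)\) by a Cayley transform, so that \([[x,\overline y],z]=\{x,y,z\}\).
  By Lemma~\ref{lem:triple}, we have \(J=\Sym_g(\bbC)\).
  Since \(J\) and \(\overline J\) generate \(\mathfrak{sp}_{2g}(\bbC)\), the derived group of \(H\) is \(\Sp_{2g}\).

  By \cite[Theorem~1]{Andre}, the identity component of the Zariski closure of the monodromy group is normal in the derived group of the generic Mumford--Tate group.
  So \(\Delta\) is either dense or finite.
  If it is finite, it is trivial, and \(Y\) embeds holomorphically in \(\hus{g}\).
  This is impossible, because \(\dim Y>0\) and bounded holomorphic functions on \(Y\) are constant.
  The claim follows.

  By Proposition~\ref{prop:general}, no point of \(\widetilde Y\) is general.
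  Since \(\calW_g\) is countable, Baire's theorem and the identity theorem show that
  \[
    \calW'=\{w\in\calW_g\mid\omega_Z(w)=0\text{ for all }Z\in\widetilde Y\}
  \]
  is non-zero.
  This subspace does not meet \(\calP_g\), and it is \(\Delta\)-stable by \eqref{eq:omega}.
  This contradicts the irreducibility of \(\calW_g\).
\end{proof}

\section{Main theorem}\label{sec:main}

We keep the notation of the preceding sections.
Recall that \(N_j=j(j+1)/2\) and \(R\subset\calG^{(0)}\subset\calG^{(r)}\), and let \(n_1\) be the constant in Proposition~\ref{prop:relation}.

\begin{theorem}\label{thm:main}
  The following estimates hold for all sufficiently large even \(k\).
  \begin{enumerate}
    \item If \(g\ge2\), then
          \[\dim M_k/R_k\ll k^{N_g-g+1}.\]
    \item If \(g\ge12\), then
          \[\dim M_k/R_k\ge\dim M_k/\calG_k^{(0)}\gg k^{N_{g-11}}.\]
    \item If \(n\) is divisible by \(8\), \(n_1\le n\le g\) and \(r<n/2\), then
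          \[\dim M_k/\calG_k^{(r)}\gg k^{N_{g-n}}.\]
  \end{enumerate}
  In particular, let \(g\ge n_1+7\).
  Then for every large even \(k\) there is a form in \(M_k\) which is not a polynomial in the Siegel--Eisenstein series and the Klingen--Eisenstein series of cusp forms of degree at most \((g-9)/2\).
\end{theorem}

The lower bounds rest on one more lemma.

\begin{lemma}\label{lem:growth}
  Let \(\calG\subset M\) be a graded subalgebra containing \(R\).
  Assume that there is a non-zero derivation \(\delta\) of corank \(n\) which vanishes on \(\calG\).
  Then \(\dim M_k/\calG_k\gg k^{N_{g-n}}\) for all large even \(k\), and \(B\) contains \(\calA_{g-n}^*\).
\end{lemma}
\begin{proof}
  Take \(F_0\in M_{k_0}\) with \(\delta(F_0)\ne0\).
  For \(G\in R\), we have
  \begin{equation}\label{eq:product}
    \delta(F_0G)=\delta(F_0)\cdot\Phi^nG.
  \end{equation}
  The holomorphic functions on \(\hus{g-n}\) form a domain, so
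  \[
    \dim M_k/\calG_k\ge\dim\delta(M_k)\ge\dim\Phi^n(R_{k-k_0}).
  \]
  The algebra \(\bigoplus_k\Phi^n(M_k)\) is the homogeneous coordinate ring of \(\calA_{g-n}^*\).
  By Proposition~\ref{prop:finite}, it is finite over \(\bigoplus_k\Phi^n(R_k)\).
  Hence the latter algebra contains \(N_{g-n}+1\) algebraically independent elements of a common weight \(w\).
  For large even \(k\), write \(k-k_0=dw+i\) with \(g+1<i\le g+1+w\).
  The monomials of degree \(d\) in these elements, multiplied by \(\Phi^nE_i\neq0\), are linearly independent in \(\Phi^n(R_{k-k_0})\).
  Their number is \(\binom{d+N_{g-n}}{d}\gg k^{N_{g-n}}\).

  Finally, if \(G\in\frakc\) is homogeneous, then \(G\) and \(F_0G\) both lie in \(R\).
  So \eqref{eq:product} gives \(\Phi^nG=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:finite}, \(M/R\) is a finite graded module over the finitely generated algebra \(R/\frakc\).
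  The Krull dimension of this algebra equals that of \(M/\frakc\), which is at most \(N_g-g+2\) by Theorem~\ref{thm:conductor}.
  This gives (1).

  Assertion (2) follows from Proposition~\ref{prop:A11} and Lemma~\ref{lem:growth}.

  For (3), it is enough to treat \(r=n/2-1\).
  Propositions~\ref{prop:relation} and~\ref{prop:klingen} provide a non-zero derivation of corank \(n\) which vanishes on \(\calG^{(r)}\), and Lemma~\ref{lem:growth} applies.

  For the last assertion, take \(n=8\lfloor g/8\rfloor\).
  Then \(n\ge n_1\) and \(n/2-1\ge(g-9)/2\), and we conclude by (3) and Corollary~\ref{cor:klingen}.
\end{proof}

We record the geometric form of the result, together with a bound for the number of generators which must be added.

\begin{corollary}\label{cor:main}
  \begin{enumerate}
    \item Let \(g\ge12\).
          The morphism \(\calA_g^*\to\Proj R\) is the normalization of \(\Proj R\), and it is not an isomorphism.
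          The codimension of the zero set \(B\) of the conductor lies between \(g-1\) and \(11g-55\).
    \item Let \(F_1,\ldots,F_s\) be modular forms such that \(R[F_1,\ldots,F_s]\) contains \(M_k\) for infinitely many even \(k\).
          Then \(s\ge\#I_n-1\) for every \(n\le g\) divisible by \(8\).
  \end{enumerate}
\end{corollary}
\begin{proof}
  The normal domain \(M\) is finite over \(R\), and \(\frakc\ne0\) by Theorem~\ref{thm:conductor}.
  So the morphism is the normalization.
  If it were an isomorphism, we would have \(R_k=M_k\) for all sufficiently large and divisible \(k\), contrary to Theorem~\ref{thm:main}.
  The bounds for \(B\) follow from Theorem~\ref{thm:conductor} and Lemma~\ref{lem:growth}, since \(N_g-N_{g-11}=11g-55\).

  For (2), let \(d_L(F)\) be the constant term of \(h_L(F)\), for \(L\in I_n\).
  The \(d_L\) are derivations of corank \(g\).
  Their values on the \(\theta_L^{(g)}\) show that they are linearly independent.
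  By Lemma~\ref{lem:genus}, the combinations \(\sum_Lc_Ld_L\) with \(\sum_Lc_L=0\) vanish on \(R\).
  If \(s<\#I_n-1\), then one non-zero such combination vanishes on all the \(F_i\).
  This contradicts Lemma~\ref{lem:growth} for \(\calG=R[F_1,\ldots,F_s]\).
\end{proof}

\section{Example}\label{sec:example}

\noindent
\textbf{(1)} \(g\ge12\), \(r=0\).

Let \(l\ge24\) be divisible by \(8\).
By Proposition~\ref{prop:A11}, the theta series \(\theta^{(g)}_{D_l^+}\in M_{l/2}\) is not a polynomial in genus-invariant forms.
In particular, it is not a polynomial in Siegel--Eisenstein series and Ikeda lifts.
By \eqref{eq:product}, the same holds for
\[
  \theta^{(g)}_{D_{24}^+}\,E_{k-12}\in M_k
\]
for every even \(k>g+13\).
Hence \(R_k\neq M_k\) for all these weights.

\medskip
\noindent
\textbf{(2)} \(g\ge24\), \(r=9\).

There are \(24\) unimodular lattices of rank \(24\), and exactly two of them are orthogonally decomposable.
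Thus \(\#I_{24}=22\).
The theta series of degree \(9\) of all \(24\) lattices span a space of dimension \(20\), by Nebe--Venkov \cite{NV} and Chenevier--Lannes \cite{CL}.
Hence the \(\theta_L^{(9)}\) \((L\in I_{24})\) are linearly dependent.
Proposition~\ref{prop:klingen} and Lemma~\ref{lem:growth} give
\[
  \dim M_k/\calG^{(9)}_k\gg k^{N_{g-24}}
\]
for all large even \(k\).
So the Siegel--Eisenstein series, the Ikeda lifts, and the Klingen--Eisenstein series and Miyawaki lifts of cusp forms of degree at most \(9\) do not together generate \(M_k\) in any large even weight.

\begin{thebibliography}{99}

\bibitem{Andre}
Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

\bibitem{BB}
W.~L. Baily, Jr. and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. (2) \textbf{84} (1966), 442--528.

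\bibitem{Boecherer}
S.~B\"ocherer, \emph{\"Uber die Fourier-Jacobi-Entwicklung Siegelscher Eisensteinreihen}, I, Math. Z. \textbf{183} (1983), 21--46; II, Math. Z. \textbf{189} (1985), 81--110.

\bibitem{CL}
G.~Chenevier and J.~Lannes, \emph{Automorphic forms and even unimodular lattices}, Ergeb. Math. Grenzgeb. (3), vol.~69, Springer, 2019.

\bibitem{Demazure}
M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. \textbf{39} (1977), 179--186.

\bibitem{Freitag}
E.~Freitag, \emph{Siegelsche Modulfunktionen}, Grundlehren Math. Wiss., vol.~254, Springer, 1983.

\bibitem{Garrett}
P.~B. Garrett, \emph{Pullbacks of Eisenstein series; applications}, Automorphic forms of several variables (Katata, 1983), Progr. Math., vol.~46, Birkh\"auser, 1984, pp.~114--137.

\bibitem{Igusa}
J.~Igusa, \emph{On Siegel modular forms of genus two}, Amer. J. Math. \textbf{84} (1962), 175--200.

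\bibitem{Ikeda1}
T.~Ikeda, \emph{On the lifting of elliptic cusp forms to Siegel cusp forms of degree \(2n\)}, Ann. of Math. (2) \textbf{154} (2001), 641--681.

\bibitem{Ikeda2}
T.~Ikeda, \emph{Pullback of the lifting of elliptic cusp forms and Miyawaki's conjecture}, Duke Math. J. \textbf{131} (2006), 469--497.

\bibitem{Klingen}
H.~Klingen, \emph{Introductory lectures on Siegel modular forms}, Cambridge Stud. Adv. Math., vol.~20, Cambridge University Press, 1990.

\bibitem{Kneser}
M.~Kneser, \emph{Zur Theorie der Kristallgitter}, Math. Ann. \textbf{127} (1954), 105--106.

\bibitem{NV}
G.~Nebe and B.~Venkov, \emph{On Siegel modular forms of weight 12}, J. Reine Angew. Math. \textbf{531} (2001), 49--60.

\bibitem{OSM}
M.~Oura and R.~Salvati Manni, \emph{On the image of code polynomials under theta map}, J. Math. Kyoto Univ. \textbf{48} (2008), 895--906; arXiv:0803.4389.

\bibitem{Siegel}
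C.~L. Siegel, \emph{Einf\"uhrung in die Theorie der Modulfunktionen \(n\)-ten Grades}, Math. Ann. \textbf{116} (1939), 617--657.

\bibitem{Tsuyumine}
S.~Tsuyumine, \emph{On Siegel modular forms of degree three}, Amer. J. Math. \textbf{108} (1986), 755--862.

\end{thebibliography}
\end{document}
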